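\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Trees and the diameter of the set of boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in a closed, orientable $3$--manifold with cyclic
fundamental group, and assume that its exterior is irreducible and its
meridian is not a strict boundary slope. Klaff and Shalen proved that the
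strict boundary slopes of $K$ form a set of diameter at least $2$, unless $K$
is a generalized iterated torus knot. We give a short proof by means of
actions on trees. It uses no surfaces in cable spaces, and it does not rely on
the theorem of Culler and Shalen for uncabled knots.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a knot in a closed, connected, orientable $3$--manifold $\Sigma$.
When the exterior of $K$ is irreducible and the meridian is not a strict
boundary slope, the strict boundary slopes form a finite set of rational
numbers, whose diameter $d_K$ depends only on $K$. (Definitions follow below.)

For cyclic $\pi_1(\Sigma)$, Culler and Shalen \cite{CS99} showed that
$d_K\ge2$ if $K$ is neither round nor a cable knot. Klaff and Shalen
\cite{KS} showed that the only possible exceptions are the generalized
iterated torus knots; this is Theorem~\ref{B} below. They combine
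\cite{CS99} with the fact that a $q$--strand cabling multiplies $d_K$ by at
least $q^2$. To prove this fact they build essential surfaces in a cable
space, attach them to surfaces in the exterior of the companion, and show by
cut-and-paste arguments that the union is essential and strict. Kalfagianni
and Tran \cite{KT} treat arbitrary boundary slopes of cables in $S^3$ in the
same way.

Here we extend an action on a tree instead of extending a surface. A strict
boundary slope of the companion amounts to an action in which the peripheral
group translates a line that is not invariant under the whole group. The group
of the cable space can be made to translate the same line, simply by extending
a homomorphism to $\Q$. Strictness is then automatic, because a line that is
not invariant under a subgroup is not invariant under the group. This
argument, given in Sections~\ref{trees} and~\ref{cabling}, takes the place of
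the first three sections of \cite{KS}. It works for all satellites of nonzero
winding number.

The same tools prove the bound $2$ directly, so we quote neither \cite{CS99}
nor the results of Culler, Gordon, Luecke and Shalen \cite{CGLS} behind it.
Apart from classical $3$--manifold topology and the tree of $\SL_2$, we need
only the two theorems of Thurston stated in~\ref{thurston}.

The strategy of Sections~\ref{piece} and~\ref{bound} is nevertheless that of
those papers. Deducing the bound from the minimality of the norm of the
meridian is the idea of \cite{CS99}. Comparing orders of zeros, and studying
closed dual surfaces after filling, come from \cite[Chapter~1]{CGLS}. We
shorten the comparison by following a ray towards an eigenline of a generator
of the cyclic group, a device akin to Ribet's lemma \cite{Ribet}, and we use an
average of two inequalities in place of the geometry of the norm polygon. Dual
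surfaces go back to Stallings (see \cite{CS83,Shalen}), Lemma~\ref{glue} is a
simple case of a graph of actions \cite{Levitt}, and the homological
calculation in Section~\ref{cabling} is familiar from \cite{Gordon}.

We now fix terminology. Everything is piecewise linear, and surfaces in
$3$--manifolds are two-sided and properly embedded.

\begin{para}
A nonempty surface in a compact, orientable, irreducible $3$--manifold is
\emph{essential} if it is $\pi_1$--injective and no component is a sphere or is
boundary-parallel. A connected essential surface is a \emph{semifiber} if it is
a fiber of a fibration over $S^1$, or splits the manifold into two twisted
$I$--bundles and is the $\partial I$--bundle of each. An essential surface
with no semifiber component is \emph{strict}. If the boundary of the manifold
is a torus, a \emph{strict boundary slope} is the slope of the boundary curves
of a bounded strict essential surface.
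\end{para}

\begin{para}
Write $V(K)$ for a regular neighborhood of $K$, and $M(K)$ for the exterior. A
\emph{framing} is a basis $(\mu,\lambda)$ of $H_1(\partial M(K))$ in which
$\mu$ is a meridian. It identifies the slope of $a\mu+b\lambda$ with
$a/b\in\Q\cup\{\infty\}$. We call $K$ \emph{meridionally small} if $M(K)$ is
irreducible and $\infty$ is not a strict boundary slope. (The meridian may be
a non-strict boundary slope, as in the abstract of \cite{KS}.) The strict
boundary slopes then form a finite subset of $\Q$ \cite{Hatcher}. Its diameter
$d_K$ does not depend on the framing; if the set is empty, $d_K=-\infty$.
\end{para}

\begin{para}
A knot with irreducible exterior is \emph{round} if the exterior is a solid
torus. For $q\ge2$, a \emph{$q$--strand cabling} of a knot $J$ is a simple
closed curve on the boundary of a regular neighborhood of $J$ having geometric
intersection number $q$ with a meridian. It lies inside a slightly larger
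neighborhood, with winding number $q$. A \emph{generalized iterated torus knot}
is a knot obtained from a round knot by zero or more successive cablings.
\end{para}

Here are the results. They are those of \cite{KS}, except that there the first
is stated only for cablings.

\begin{thm}\label{A}
Let $J$ be a knot in a closed, connected, orientable $3$--manifold, and let $K$
be a knot in the interior of $V(J)$ with winding number $w\ge1$. If $K$ is
meridionally small, then so is $J$, and $d_K\ge w^2d_J$.
\end{thm}

The proof occupies Section~\ref{cabling}.

\begin{thm}\label{B}
Let $K$ be a meridionally small knot in a closed, connected, orientable
$3$--manifold $\Sigma$ with cyclic fundamental group. Then $d_K\ge2$, or $K$ is
a generalized iterated torus knot.
\end{thm}

This is proved in Section~\ref{bound}. Applying both theorems to the companion
of a cable gives:

\begin{cor}
If the knot $K$ of Theorem~\ref{B} is a $q$--strand cabling of some knot, then
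$d_K\ge2q^2$, or $K$ is a generalized iterated torus knot.
\end{cor}

\section{Strict essential surfaces and trees}\label{trees}

In this section we describe strict boundary slopes in terms of group actions.
Trees are simplicial, and we subdivide edges when necessary so that there are
no inversions. A tilde denotes the universal cover of a $3$--manifold, or the
preimage of a surface in that cover.

\begin{para}\label{dual}
Let $P$ be a compact, orientable, irreducible $3$--manifold whose group acts on
a tree $\cT$. A possibly empty surface $S\subset P$ is \emph{dual} to the
action if the components of $\wt P-\wt S$ can be labeled equivariantly by
vertices of $\cT$, so that the two sides of each component of $\wt S$ have
adjacent labels. The group of each component of $S$, or of $P-S$, then fixes a
vertex.

To get a dual surface, pull back the midpoints of the edges by a generic
equivariant map $\wt P\to\cT$. If the group of each component of $\partial P$
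fixes a vertex, we may take the map constant on each component of
$\partial\wt P$, and then $S$ is closed. Two moves preserve duality.
\begin{enumerate}
\item[(a)] Compress $S$ along a disk. Each lift of the $2$--handle takes the
label found across the surface to which it is attached.
\item[(b)] If a component bounds a ball or is boundary-parallel, delete it,
together with all components inside the ball or product region. Each lift of
that region has connected frontier, and takes the label found just outside.
\end{enumerate}
As usual, finitely many moves make $S$ essential or empty. Let $\kappa(S)$ be
the sum of the squares of the genera of the components of $S$. Neither move
increases $\kappa$, and compressing a closed component along an essential
curve decreases it.
\end{para}

For the rest of this section, $M$ is a compact, orientable, irreducible
$3$--manifold bounded by a torus, and $H$ is the image of $\pi_1(\partial M)$
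in $\pi_1(M)$.

\begin{para}\label{disjoint}
A connected, bounded essential surface in $M$ is strict if it misses some
closed $\pi_1$--injective surface of positive genus. Indeed, the complementary
pieces of a bounded semifiber have free fundamental groups.
\end{para}

\begin{para}
An action of $\pi_1(M)$ on a tree \emph{detects} a slope $\sigma$ if there is a
line $\ell$ in the tree such that
\begin{enumerate}
\item[(i)] $H$ acts on $\ell$ by translations, through a nonzero homomorphism
$h\colon H\to\Z$ with $h(\sigma)=0$;
\item[(ii)] $\ell$ is not invariant under $\pi_1(M)$.
\end{enumerate}
\end{para}

\begin{proposition}\label{detect}
A slope on $\partial M$ is a strict boundary slope if and only if it is
detected by some action.
\end{proposition}

\begin{proof}
Suppose that an action detects $\sigma$, and take a dual surface that is
essential or empty. Since $H$ fixes no vertex, some component $F$ has boundary.
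A boundary curve of $F$ fixes a vertex, so it lies in $\ker h$ and has slope
$\sigma$. If $F$ were a semifiber, $\pi_1(F)$ would be normal in $\pi_1(M)$,
with infinite cyclic or infinite dihedral quotient. This quotient would act on
the nonempty subtree fixed by $\pi_1(F)$. That subtree contains $\ell$, which
is the axis of any $g\in H-\ker h$. As $g$ generates a normal subgroup of the
quotient, $\ell$ would be invariant, contrary to (ii).

Conversely, let $F$ be a connected strict essential surface with boundary slope
$\sigma$. Then $M$ is not a solid torus, so $\partial M$ is incompressible. Let
$\cT$ be the tree with a vertex for each component of $\wt M-\wt F$ and an edge
for each component of $\wt F$. The plane in $\partial\wt M$ stabilized by $H$
is cut by $\wt F$ into parallel $\sigma$--invariant strips.

The two edges of a strip lie in different components of $\wt F$. For otherwise
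$\sigma$ preserves two boundary lines of the universal cover of $F$, so $F$ is
an annulus. The strip then covers an annulus $B\subset\partial M$ such that
$F\cup B$ is a torus whose group has image $\langle\sigma\rangle$ in
$\pi_1(M)$. This torus is compressible and lies in no ball, so it bounds a
solid torus. The group of the solid torus also has image
$\langle\sigma\rangle\cong\Z$, so it is generated by $\sigma$. Hence $F$ is
parallel to $B$, a contradiction.

The strips therefore trace out a line $\ell\subset\cT$ satisfying (i). Since
$\pi_1(M)$ is transitive on edges, (ii) can fail only if $\cT=\ell$. In that
case, splitting $M$ along $F$ gives either one piece, whose group is carried by
each copy of $F$, or two pieces, in each of which $\pi_1(F)$ has index $2$. An
irreducible manifold whose group contains that of an incompressible boundary
subsurface $F$ with index $1$ or $2$ is, respectively, $F\times I$ or a twisted
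$I$--bundle with $\partial I$--bundle $F$ \cite[Chapter~10]{Hempel}. So $F$
would be a semifiber.
\end{proof}

\begin{lemma}\label{glue}
Let $G=A*_CB$. Suppose that $A$ acts on a tree $\cT$, that $\ell$ is a
$C$--invariant subtree, and that the action of $C$ on $\ell$ extends to $B$.
Then $G$ acts on a tree containing $\cT$, in such a way that $A$ acts on $\cT$
and $B$ acts on $\ell$ as given.
\end{lemma}

\begin{proof}
In the disjoint union of $G\times_A\cT$ and $G\times_B\ell$, identify the two
points named $[g,x]$, for all $g\in G$ and $x\in\ell$. The resulting
$G$--graph is made from one tree for each vertex of the Bass--Serre tree of
$A*_CB$, with one gluing for each edge. Assemble it by moving outward through
the Bass--Serre tree. Each step joins two trees along a common subtree, so the
result is a tree.
\end{proof}

\section{The effect of cabling}\label{cabling}

We can now carry strict boundary slopes from a companion to a satellite.

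\begin{proof}[Proof of Theorem~\ref{A}]
Write $M=M(K)$ as $X\cup_TN$, where $X=M(J)$, $T=\partial V(J)$, and $N$ is the
exterior of $K$ in $V(J)$. A sphere in $X$ bounds a ball in $M$. This ball
cannot contain $N$, which meets $\partial M$, so it lies in $X$. Thus $X$ is
irreducible. If $X$ is a solid torus, it has no strict boundary slope and we
are done. So assume that $T$ is incompressible in $X$.

The group $H_1(N;\Z)$ is free abelian on $\mu_K$ and $\lambda_J$, and for
suitable framings it satisfies
\[
\mu_J=w\mu_K,\qquad \lambda_K=w\lambda_J .
\]
Hence each component of $\partial N$ maps isomorphically to $N$ on rational
homology. In particular $T$ is incompressible in $N$, and
$\pi_1(M)=\pi_1(X)*_{\pi_1(T)}\pi_1(N)$.

Let $a/b\in\Q\cup\{\infty\}$ be a strict boundary slope of $J$. By
Proposition~\ref{detect} it is detected by an action of $\pi_1(X)$, with line
$\ell$ and homomorphism $h\colon\pi_1(T)\to\Z$. Extend $h$ to
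$\pi_1(N)\to\frac1w\Z$. After every edge is divided into $w$ parts, this
defines an action of $\pi_1(N)$ on $\ell$ by translations. Lemma~\ref{glue} now
gives an action of $\pi_1(M)$. The group $\pi_1(\partial M)$ translates $\ell$
through the extended homomorphism, which is nonzero on this group and kills
\[
w^2a\,\mu_K+b\,\lambda_K=w(a\mu_J+b\lambda_J).
\]
The line $\ell$ is not invariant even under $\pi_1(X)$. By
Proposition~\ref{detect}, $w^2a/b$ is a strict boundary slope of $K$. Both
assertions follow.
\end{proof}

\section{The piece adjacent to the knot}\label{piece}

This section extracts what we need from the cyclicity of $\pi_1(\Sigma)$.

\begin{para}\label{setup}
By Haken's finiteness theorem, an irreducible knot exterior $M=M(K)$ can be
split along disjoint incompressible tori into \emph{atoroidal} pieces, that is,
pieces in which every incompressible torus is boundary-parallel. Let $t(K)$ be
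the least number of tori required.

From now on, $K$ satisfies the hypotheses of Theorem~\ref{B} and is not round.
Split $M$ along $t(K)$ tori as above, and let $P$ be the piece containing
$\partial M$. It is irreducible, with incompressible boundary. Set
\[
\Gamma=\pi_1(P),\qquad H=\pi_1(\partial M)\subset\Gamma,\qquad
\wh P=P\cup V(K).
\]
\end{para}

\begin{lemma}\label{solid}
Either $P=M$, or $\wh P$ is a solid torus and $P\not\cong T^2\times I$. In both
cases $\pi_1(\wh P)$ is cyclic.
\end{lemma}

\begin{proof}
Suppose that $t(K)>0$. No torus is $\pi_1$--injective in $\Sigma$, so the
boundary of some piece of $\Sigma$, split along our tori, is compressible. That
piece can only be $\wh P$. It will be a solid torus if it is irreducible.

If it is not, choose a sphere in $\wh P$ that bounds no ball and meets $V(K)$
in as few meridian disks as possible. It does meet $V(K)$, since $P$ is
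irreducible. Its intersection with $P$ is incompressible, by minimality. It is
not a boundary-parallel annulus, since the sphere bounds no ball. By
\ref{disjoint} it is a strict essential surface in $M$ with meridian slope, a
contradiction.

Finally, if $P$ were $T^2\times I$, one of the $t(K)$ tori could be omitted.
\end{proof}

When $P\ne M$ we write $T=\partial\wh P$ and $M=P\cup_TX$. In both cases we fix
an element $\gamma\in\Gamma$ whose image generates $\pi_1(\wh P)$.

\begin{proposition}\label{fix}
Let $\Gamma$ act on a tree so that the group of each component of $\partial P$
fixes a vertex. Assume that whenever $H$ fixes a vertex, $\mu$ fixes all its
neighbors. Then $\Gamma$ fixes a vertex, and it fixes every vertex that
$\gamma$ fixes.
\end{proposition}

\begin{proof}
We shall use the hypothesis in the following form.
\begin{itemize}
\item[$(*)$] If a subgroup $\Lambda\supset H$ of $\Gamma$ fixes a vertex $u$,
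then the normal closure of $\mu$ in $\Lambda$ fixes all neighbors of $u$.
\end{itemize}

Choose a closed dual surface $S\subset P$ with $\kappa(S)$ minimal and with no
sphere components. By \ref{dual} it is $\pi_1$--injective. To show that
$\Gamma$ fixes a vertex, it suffices to show that $S$ is empty.

Suppose not. Split $P$ along $S$, let $N$ be the piece containing $\partial M$,
and set $\wh N=N\cup V(K)$. Since $\pi_1(\wh P)$ is cyclic, $S$ has a
compressing disk $D$ in $\wh P$. This disk must meet $V(K)$, so it lies in
$\wh N$. We may assume that it meets $V(K)$ in meridian disks. Let $S_0$ be the
component of $\partial N$ containing $\partial D$, let $W$ be a regular
neighborhood of $S_0\cup D$ in $\wh N$, and let $R$ be the frontier of $W$.
Then $\kappa(R\cap N)=\kappa(R)<\kappa(S_0)$.

We claim that $(S-S_0)\cup(R\cap N)$ is again dual. Let $\wt N$ be the lift of
$N$ whose stabilizer $\pi_1(N)$ contains $H$, and let $u$ be its label. Give
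each lift of $S_0$ in $\partial\wt N$ the label found on its far side, which is
a neighbor of $u$. By $(*)$ these labels descend to the lifts of $S_0$ in the
universal cover of $\wh N$. In that cover each lift of $W$ contains exactly one
lift of $S_0$, because $\pi_1(S_0)\to\pi_1(W)$ is onto; give it the same label.
Pull these labels back to the preimage of $W\cap N$ in $\wt N$, and extend the
change equivariantly. Labels now agree across the lifts of $S_0$ and are
adjacent across the lifts of $R\cap N$. This proves the claim.

Compress $R\cap N$ inside $N$ until it is $\pi_1$--injective in $N$, and hence
in $M$. Its bounded components have meridian slope and miss $S$. Since $K$ is
meridionally small, \ref{disjoint} shows that they are annuli parallel into
$\partial M$. The product regions are solid tori, so they contain no closed
incompressible surface and lie in $N$. Deleting the annuli by move (b) leaves a
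closed dual surface with smaller $\kappa$ than $S$. This contradiction shows
that $\Gamma$ fixes a vertex.

Now $\Gamma$ is generated by $\gamma$ and the normal closure of $\mu$. So by
$(*)$, if $\Gamma$ fixes $u$ and $\gamma$ fixes a neighbor $u'$ of $u$, then
$\Gamma$ fixes $u'$. The second assertion follows, since the fixed set of
$\gamma$ is connected.
\end{proof}

\section{The lower bound}\label{bound}

We keep the notation of Section~\ref{piece}. We first settle the case in which
$P$ is not Seifert fibered, and then prove Theorem~\ref{B} by induction.

\begin{para}\label{thurston}
We use two theorems of Thurston. First, if $P$ is not Seifert fibered, its
interior has a complete hyperbolic metric of finite volume \cite{Thurston}.
Thus $\Gamma$ is not virtually solvable, and the holonomy lifts to a faithful
irreducible representation $\rho_0\colon\Gamma\to\SL_2(\C)$. Second, for any
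choice of one primitive element in the group of each component of $\partial P$,
the traces of these elements are local analytic coordinates on the character
variety at the character of $\rho_0$. (See \cite[Appendix~B]{BP}, or the case
$n=2$ of \cite{MP}.)
\end{para}

\begin{para}
Let $v$ be a discrete valuation of a field $E$, with ring $\cO_v$ and maximal
ideal $\mathfrak m_v$. Then $\SL_2(E)$ acts on a tree $\cT_v$
\cite[II.1]{Serre}. Its vertices are the homothety classes of
$\cO_v$--lattices $L\subset E^2$. An element fixes $[L]$ exactly when it
preserves $L$, and the neighbors of $[L]$ correspond to the lines in
$L/\mathfrak m_vL$. The lines in $E^2$ embed equivariantly in the set of ends
of $\cT_v$. The matrix $\mathrm{diag}(f,f^{-1})$ translates by $2v(f)$ along
the line $\ell_v\subset\cT_v$ whose ends are the two coordinate axes.
\end{para}

\begin{proposition}\label{hyp}
If $P$ is not Seifert fibered, then $d_K\ge2$.
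\end{proposition}

\begin{proof}
\emph{A representation over a function field.}
By \ref{thurston} there is a curve of characters through that of $\rho_0$ on
which every primitive element of $H$ has nonconstant trace. When $P\ne M$, we
obtain it by holding the trace of a primitive element $\tau\in\pi_1(T)$ at its
initial value $\pm2$. Since $\rho_0$ is irreducible, the map from
representations to characters is a fiber bundle near $\rho_0$. So some
irreducible curve of representations through $\rho_0$ maps nonconstantly to our
curve of characters. It defines a tautological representation
\[
\rho\colon\Gamma\to\SL_2(E)
\]
over its function field $E$. This is faithful, because it specializes to
$\rho_0$. Pass to a finite extension of $E$ so that $\rho(\mu)$ and
$\rho(\gamma)$ have their eigenvalues in $E$. After conjugation,
\[
\rho(\alpha)=\mathrm{diag}(e_\alpha,e_\alpha^{-1})\qquad(\alpha\in H),
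\]
and $e_\alpha$ is nonconstant for every primitive $\alpha$.

Let $v$ range over the valuations given by the points of the smooth projective
curve with function field $E$. Through $\rho$, the group $\Gamma$ acts on each
$\cT_v$. Because $\Gamma$ is not virtually solvable, it preserves neither
$\ell_v$ nor a line in $E^2$. If $P\ne M$, then $\rho(\pi_1(T))$ centralizes
the parabolic element $\rho(\tau)$. It is therefore unipotent up to sign, and,
being finitely generated, it fixes a vertex of $\cT_v$.

\smallskip\emph{Boundary slopes.}
Suppose that the homomorphism $\alpha\mapsto v(e_\alpha)$ is nonzero on $H$. If
$P\ne M$, extend the action on $\cT_v$ to $\pi_1(M)$ by Lemma~\ref{glue},
letting $\pi_1(X)$ act trivially on a vertex fixed by $\pi_1(T)$. In either
case we have an action of $\pi_1(M)$ which, by means of $\ell_v$, detects the
slope killed by this homomorphism. By Proposition~\ref{detect} that slope is a
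strict boundary slope, so it is not the meridian. Hence:
\begin{itemize}
\item if $v(e_\mu)=0$, then $v(e_\alpha)=0$ for all $\alpha\in H$;
\item if $v(e_\mu)\ne0$, then $s_v=-v(e_\lambda)/v(e_\mu)$ is a strict boundary
slope of $K$.
\end{itemize}

\smallskip\emph{Counting zeros.}
Let $n\in\Z$ and $\delta=n\mu+\lambda$. We claim that at each zero $v$ of
$e_\mu^2-1$,
\begin{equation}\label{zeros}
v(e_\mu^2-1)\le v(e_\delta^2-1).
\end{equation}
At such a point $v(e_\mu)=0$, so $\rho(H)\subset\SL_2(\cO_v)$. Write
\[
\rho(\mu)=xI+y\rho(\delta),\qquad
y=\frac{e_\mu-e_\mu^{-1}}{e_\delta-e_\delta^{-1}},\qquad x=e_\mu-ye_\delta .
\]
If \eqref{zeros} fails, then $y\in\mathfrak m_v$ and $x\in\cO_v$. So for every
lattice $L$ preserved by $\rho(H)$, the matrix $\rho(\mu)$ acts on
$L/\mathfrak m_vL$ as a scalar, and fixes all neighbors of $[L]$. Thus
Proposition~\ref{fix} applies. In particular $\gamma$ fixes a vertex. It also
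fixes the end given by an eigenline of $\rho(\gamma)$, and so it fixes
pointwise a ray leading to that end. By the proposition $\Gamma$ fixes this
ray, and hence preserves the eigenline. This contradiction proves
\eqref{zeros}.

For nonconstant $f\in E$, the function $f^2-1$ has $\sum_v|v(f)|$ poles counted
with multiplicity, and the same number of zeros. So \eqref{zeros} gives
$\sum_v|v(e_\mu)|\le\sum_v|v(e_\delta)|$. Only the $v$ with $v(e_\mu)\ne0$
contribute to either sum, and for these $v(e_\delta)=(n-s_v)\,v(e_\mu)$.
Setting $p_v=|v(e_\mu)|/\sum_{v'}|v'(e_\mu)|$, we obtain positive weights with
sum $1$ such that
\begin{equation}\label{mean}
\sum_vp_v\,|s_v-n|\ge1\qquad\text{for every }n\in\Z .
\end{equation}

\smallskip\emph{Averaging.}
Let $c$ be the midpoint of the least and greatest $s_v$. Write $c=n+\theta$
with $n\in\Z$ and $0\le\theta<1$, and set
\[
g(s)=(1-\theta)\,|s-n|+\theta\,|s-n-1| .
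\]
This function is convex, with $g(c\pm1)=1$ and $g(c)=2\theta(1-\theta)<1$. So
$g<1$ on $(c-1,c+1)$. But \eqref{mean}, applied to $n$ and $n+1$, gives
$\sum_vp_v\,g(s_v)\ge1$. Hence $|s_v-c|\ge1$ for some $v$, and $d_K\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We use induction on $t(K)$. A round knot is a generalized iterated torus knot,
so we may assume that we are in the situation of \ref{setup}. By
Proposition~\ref{hyp} we may also assume that $P$ is Seifert fibered.

The manifold $P$ is atoroidal, has one or two boundary tori, and is neither a
solid torus nor $T^2\times I$. So it fibers over a disk with two cone points,
of orders $q,r\ge2$, if $P=M$, and over an annulus with one cone point, of
order $q\ge2$, if $P\ne M$. (Any other base has a curve covered by an essential
torus, except for the M\"obius band without cone points. In that case $P$ also
fibers over the disk, with $q=r=2$.) Put $r=0$ in the case of the annulus.

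Let $\Delta\ge0$ be the intersection number of $\mu$ with a fiber. Killing the
fiber maps the cyclic group $\pi_1(\wh P)$ onto the triangle group
\[
\langle x,y\mid x^q=y^r=(xy)^\Delta=1\rangle,
\]
which is cyclic only when $\Delta=1$. The fibration therefore extends to
$\wh P$ with $K$ as a regular fiber. Thus $K$ is a $q$--strand cabling of the
singular fiber $J$ of order $q$.

If $P=M$, the exterior of $J$ is a neighborhood of the other singular fiber. So
$J$ is round and $K$ is a generalized iterated torus knot. If $P\ne M$, then
$M(J)\cong X$, so $t(J)<t(K)$; and $J$ is meridionally small by
Theorem~\ref{A}. By induction, either $J$ is a generalized iterated torus knot,
in which case so is $K$, or $d_J\ge2$, in which case Theorem~\ref{A} gives
$d_K\ge q^2d_J\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M Boileau, J Porti, \emph{Geometrization of $3$--orbifolds of
cyclic type}, Ast\'erisque 272 (2001).

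\bibitem{CGLS} M Culler, C\,McA Gordon, J Luecke, P\,B Shalen, \emph{Dehn
surgery on knots}, Ann. of Math. 125 (1987) 237--300.

\bibitem{CS83} M Culler, P\,B Shalen, \emph{Varieties of group representations
and splittings of $3$--manifolds}, Ann. of Math. 117 (1983) 109--146.

\bibitem{CS99} M Culler, P\,B Shalen, \emph{Boundary slopes of knots}, Comment.
Math. Helv. 74 (1999) 530--547.

\bibitem{Gordon} C\,McA Gordon, \emph{Dehn surgery and satellite knots}, Trans.
Amer. Math. Soc. 275 (1983) 687--708.

\bibitem{Hatcher} A\,E Hatcher, \emph{On the boundary curves of incompressible
surfaces}, Pacific J. Math. 99 (1982) 373--377.

\bibitem{Hempel} J Hempel, \emph{$3$--Manifolds}, Ann. of Math. Studies 86,
Princeton University Press (1976).

\bibitem{KT} E Kalfagianni, A\,T Tran, \emph{Knot cabling and the degree of the
colored Jones polynomial}, New York J. Math. 21 (2015) 905--941.

\bibitem{KS} B Klaff, P\,B Shalen, \emph{The diameter of the set of boundary
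slopes of a knot}, Algebr. Geom. Topol. 6 (2006) 1095--1112.

\bibitem{Levitt} G Levitt, \emph{Graphs of actions on $\mathbb R$--trees},
Comment. Math. Helv. 69 (1994) 28--38.

\bibitem{MP} P Menal-Ferrer, J Porti, \emph{Local coordinates for
$\SL(n,\C)$--character varieties of finite-volume hyperbolic $3$--manifolds},
Ann. Math. Blaise Pascal 19 (2012) 107--122.

\bibitem{Ribet} K\,A Ribet, \emph{A modular construction of unramified
$p$--extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976) 151--162.

\bibitem{Serre} J-P Serre, \emph{Trees}, Springer (1980).

\bibitem{Shalen} P\,B Shalen, \emph{Representations of $3$--manifold groups},
in: Handbook of geometric topology, North-Holland (2002) 955--1044.

\bibitem{Thurston} W\,P Thurston, \emph{Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982) 357--381.

\end{thebibliography}

\end{document}
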